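# Classification of non-semisimple braided simple extensions and near-group categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all non-semisimple braided finite tensor categories in characteristic zero that are the direct sum of a tensor subcategory and one simple projective object. The subcategory need not be pointed. The invariants are an element of $\mathbb Z/16$, a finite $2$-group with some extra structure, and a symplectic representation. In the pointed case this gives an explicit list, without repetitions, of all braided non-semisimple near-group categories.

## 1. Introduction

We work over $\mathbb C$. By the Lefschetz principle the results hold over any algebraically closed field of characteristic $0$.

A *simple extension* is a finite tensor category $\mathcal C=\mathcal D\oplus\mathcal M$, where $\mathcal D$ is a tensor subcategory and $\mathcal M$ is semisimple with one simple object $Q$. Then $Q$ is projective and self-dual, and $\mathcal D\otimes\mathcal M\subset\mathcal M$. Let $r$ be the multiplicity of $Q$ in $Q\otimes Q$, and let $P$ be the projective cover of $\mathbf 1$. If $\mathcal D$ is pointed and not semisimple, $\mathcal C$ is a *non-semisimple near-group category*.

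### Known results

Sebbag [Se] proved the following for a braided non-semisimple near-group category:

- $r=0$;
- the Müger center is $\operatorname{Rep}K$ with $K$ abelian;
- the de-equivariantization is one of the non-degenerate categories classified by Gelaki and Sebbag [GS];
- $\operatorname{Pic}(\mathcal C)$ is an abelian $2$-group, and $\operatorname{FPdim}P$ is a power of $4$.

These are necessary conditions. Together with [GS] they give a classification when $K=1$. For non-pointed $\mathcal D$, [Se] shows that $\mathcal D$ is degenerate and is not contained in the Müger center.

Davydov and Runkel [DR1, DR2] construct examples from Hopf-algebraic data. Entova-Aizenbud and Sebbag [ES] study non-braided near-group categories with a fiber functor and construct examples with $r=0$. They ask which triples $(\operatorname{Pic}\mathcal C,\ r,\ \operatorname{FPdim}P)$ occur, and whether each occurs finitely often. For the semisimple braided case see [Si, Th, DS].

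### New results

Let $G$ be a finite group, $u\in G$ a central involution, and $V$ a representation of $G$ on which $u=-1$. Let $\operatorname{Rep}(G\ltimes V,u)$ be the category of modules over $\mathbb CG\ltimes\wedge V$, regarded as super vector spaces with parity $u$. Let $\tau$ be its symmetry.

Call $V$ *symplectic* if it admits an invariant symplectic form. Any two such forms are related by an automorphism of the representation. Let $t\in V\otimes V$ be the tensor dual to the form. We write $\mathcal D(G,u,V)$ for $\operatorname{Rep}(G\ltimes V,u)$ with the braiding $\tau\circ\exp(t)$.

**Theorem A.** *Let $\mathcal C=\mathcal D\oplus\mathcal M$ be any non-semisimple braided simple extension. Then $r=0$, and $\mathcal D\simeq\mathcal D(G,u,V)$ with $V\neq0$ symplectic. The Müger center of $\mathcal C$ is $\operatorname{Rep}(G/\langle u\rangle)$. The category $\mathcal C$ is unimodular and has no pivotal structure.*

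Let $\Gamma$ be a finite group with a central involution $z$. Call $(\Gamma,z)$ *fully ramified* if $\Gamma$ has exactly one irreducible representation on which $z=-1$. A *datum* consists of:

1. an element $\nu\in\mathbb Z/16$ and a fully ramified pair $(\Gamma,z)$;
2. if $\nu$ is even, a central involution $u$ of $G:=\Gamma/\langle z\rangle$ whose lifts to $\Gamma$ have square $z^{\nu/2}$ (if $\nu$ is odd there is no choice, and we put $G:=\Gamma/\langle z\rangle\times\langle u\rangle$ with $u$ of order $2$);
3. a non-zero symplectic representation $V$ of $G$ on which $u=-1$.

Two data are isomorphic if they have the same $\nu$ and some isomorphism of the groups $\Gamma$ matches $z$, $u$ and the isomorphism class of $V$.

**Theorem B.** *Braided equivalence classes of non-semisimple braided simple extensions are in bijection with isomorphism classes of data. The category attached to a datum has $\mathcal D\simeq\mathcal D(G,u,V)$. Its Frobenius–Perron dimension $2^{1+\dim V}|G|$ is a power of $2$.*

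**Corollary C.** *A triple $(\operatorname{Pic}\mathcal C,r,\operatorname{FPdim}P)$ comes from a braided non-semisimple near-group category if and only if it equals $((\mathbb Z/2)^k,0,4^n)$ with $k,n\ge1$. The categories with given $(k,n)$ correspond bijectively to the following data, taken up to isometry.*

- *For $k$ odd: an odd $\nu\in\mathbb Z/16$, a non-degenerate quadratic form $q$ on $\mathbb F_2^{k-1}$, and a multiset of $n$ vectors.*
- *For $k$ even: an even $\nu\in\mathbb Z/16$, a non-degenerate quadratic form $q$ on $\mathbb F_2^{k}$, a vector $u\neq0$ with $q(u)\equiv\nu/2 \pmod 2$, and a multiset of $n$ vectors not orthogonal to $u$.*

*For example, when $n=1$ there are $8,16,40$ categories for $k=1,2,3$. For larger $k$ there are $32$ if $k$ is even and $48$ if $k$ is odd.*

This answers both questions of [ES] for braided non-semisimple categories with $Q$ projective. The braiding cannot be omitted:

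**Proposition D.** *There is a non-semisimple near-group category with a fiber functor and with triple $(\mathbb Z/4,\,4,\,8)$. In particular $r>0$ occurs.*

The proofs do not use the results of [Se].

## 2. Standard facts

Write $s_{X,Y}=c_{Y,X}c_{X,Y}$. A prime denotes the centralizer, $Z_2$ the Müger center, and $\vee$ the tensor subcategory generated. Tensor subcategories are full and closed under subquotients. The odd line in $\operatorname{sVec}$ is $\Pi$, and $\operatorname{sRep}(U)$ is the category of $\wedge U$-supermodules. See [EGNO] for background. All categories below are finite.

**(F1)** [Sh, Theorems 1.1 and 4.9]. If $\mathcal A$ is a tensor subcategory of a braided category $\mathcal B$, then $\mathcal A''=\mathcal A\vee\mathcal B'$ and
$$\operatorname{FPdim}\mathcal A\cdot\operatorname{FPdim}\mathcal A'=\operatorname{FPdim}\mathcal B\cdot\operatorname{FPdim}(\mathcal A\cap\mathcal B').$$
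Drinfeld centers are non-degenerate.

**(F2)** [EO, Theorem 2.5]. Surjective tensor functors preserve projectives. Apply this to $\mathcal A_1\boxtimes\mathcal A_2\to\mathcal A_1\vee\mathcal A_2$ inside a braided category. It shows that a product of projectives of $\mathcal A_1$ and $\mathcal A_2$ is projective in $\mathcal A_1\vee\mathcal A_2$. In particular, the join of two fusion subcategories is fusion.

**(F3)** [De]. A symmetric category has a super fiber functor, unique up to isomorphism. It is equivalent to some $\operatorname{Rep}(G\ltimes V,u)$, where $u=1$, $V=0$ is allowed. Its semisimple objects form the fusion subcategory $\operatorname{Rep}(G,u)$.

**(F4)** [DGNO, §4.2]. De-equivariantization $\mathcal C\mapsto\mathcal C_K$ and equivariantization $\mathcal N\mapsto\mathcal N^K$ are inverse $2$-equivalences between braided categories with $\operatorname{Rep}K$ in their Müger center and braided categories with a $K$-action.

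**(F5)** [EG, Theorem 3.1]. A tensor category with exactly two simple objects, both invertible and with trivial associator, is tensor equivalent to some $\operatorname{sRep}(U)$. Hence it is generated by its objects of Loewy length at most $2$.

**(F6)** [ENO, Theorem 6.1], and [DN] for the non-semisimple setting. If $\mathcal N=\mathcal N_0\oplus\mathcal N_1$ is faithfully $\mathbb Z/2$-graded, then $\otimes$ induces a bimodule equivalence $\mathcal N_1\boxtimes_{\mathcal N_0}\mathcal N_1\simeq\mathcal N_0$. Moreover, left multiplication identifies $\mathcal N_0$ with the category of right $\mathcal N_0$-module endofunctors of $\mathcal N_1$.

In §§3–6, $\mathcal C=\mathcal D\oplus\mathcal M$ is a non-semisimple braided simple extension.

## 3. The monodromy with $Q$

Fix a coevaluation $i:\mathbf 1\to Q\otimes Q$ and put $\delta=1\otimes i\otimes1:Q^{\otimes2}\to Q^{\otimes4}$. For $X\in\mathcal D$ let
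$$\omega(X)=\operatorname{Hom}(Q\otimes Q,X)\cong\operatorname{Hom}(Q,X\otimes Q),\qquad f\mapsto(f\otimes1)(1\otimes i).$$
This is the fiber functor of the rank one module category $\mathcal M$. Its tensor structure is $f*g=(f\otimes g)\delta$. So $\mathcal D=\operatorname{Rep}H$ for the quasitriangular Hopf algebra $H=\operatorname{End}\omega$.

Since $\omega$ is faithful, every object of $\mathcal D$ is a quotient of a sum of copies of $Q\otimes Q$. In particular $Q$ generates $\mathcal C$.

The next proof expresses the $R$-matrix through a half-twist, as in [ST] and in the construction of [DR1].

**Lemma 1.** *Suppose that $\mathcal D$ is unimodular. Then every fusion subcategory $\mathcal F\subset\mathcal D$ lies in $Z_2(\mathcal D)$. For simple $X\in\mathcal F$, we have $s_{X,Q}=1$ if $X$ is even and $s_{X,Q}=-1$ if $X$ is odd.*

*Proof.* Let $c=c_{Q,Q}$, and let $c_j$ be the braid generators acting on powers of $Q$. As $\operatorname{Hom}(\mathbf 1,Q\otimes Q)$ is one-dimensional, $ci=\rho i$ for a scalar $\rho$. Naturality gives
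$$c_2c_1(1\otimes i)=i\otimes1,\qquad c_1c_2(i\otimes1)=1\otimes i.\tag{1}$$
Define $\sigma\in H$ by $\sigma f=\rho^{-1}f\circ c$.

We have $s_{Q\otimes Q,Q}=c_2c_1^2c_2$ and $c_1^2(c_2c_1^2c_2)=(c_1c_2^2c_1)c_2^2$. By (1),
$$s_{Q\otimes Q,Q}(1\otimes i)=\rho^2c_1^{-2}(1\otimes i).$$
So $s_{X,Q}$ acts on $\operatorname{Hom}(Q,X\otimes Q)$ as $\sigma^{-2}$.

Next, (1) and the braid relation give
$$c_{Q\otimes Q,Q\otimes Q}\,\delta=c_2c_1c_3c_2\delta=\rho\,c_2c_1c_2^{-1}(1\otimes1\otimes i)=\rho\,c_1^{-1}c_2c_1(1\otimes1\otimes i)=\rho\,c_1^{-1}c_3^{-1}\delta c .$$
Hence $c_{X,Y}\circ(f*g)=\sigma(\sigma^{-1}g*\sigma^{-1}f)$. This means that $R_{21}=\Delta(\sigma)(\sigma^{-1}\otimes\sigma^{-1})$, and in particular $\varepsilon(\sigma)=1$. The Drinfeld element is therefore
$$u_H=\sum S(R^{(2)})R^{(1)}=S(\sigma)^{-1}\sigma^{-1}.$$

Choose a non-zero $e:Q\otimes Q\to\mathbf 1$. The formula $\Lambda f=f\circ i\circ e$ defines a non-zero element of $H$. By naturality of elements of $H$, it is a left integral. By (1), both $c_1\delta i$ and $c_3\delta i$ equal $c_2^{-1}(i\otimes i)$. Thus $\Lambda(\sigma f*g)=\Lambda(f*\sigma g)$, that is,
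$$\Delta(\Lambda)(\sigma\otimes1)=\Delta(\Lambda)(1\otimes\sigma).$$
By unimodularity $\Lambda$ is also a right integral, so the left side equals $\Delta(\Lambda)(1\otimes S(\sigma))$. The tensor $\Delta(\Lambda)$ is non-degenerate. Hence $S(\sigma)=\sigma$, and $s_{X,Q}$ acts as $u_H$.

The quotient of $H$ corresponding to $\mathcal F$ is semisimple. On it $\operatorname{Ad}u_H=S^2=\mathrm{id}$, by the Larson–Radford theorem. So for simple $X\in\mathcal F$, the map $s_{X,Q}$ is a scalar $\lambda$. Then $s_{X,Q\otimes Q}=\lambda^2$, and $\lambda^2=1$ because $\mathbf 1\subset Q\otimes Q$. So $X$ centralizes $Q\otimes Q$, and hence $\mathcal D$.

Finally, $\lambda\dim\omega(X)=\operatorname{tr}_{\omega(X)}u_H$ is the dimension of $X$ in the symmetric category $\mathcal F$. So $\lambda$ is the parity of $X$. ∎

## 4. The principal block

**Lemma 2.** *For $X_1,\dots,X_n\in\mathcal D$, the pure braid group acts on $X_1\otimes\dots\otimes X_n$ through an abelian quotient. Thus the action of a pure braid depends only on its linking numbers.*

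*Proof.* Every rigid braided category has a natural automorphism $\Theta$ of the identity with
$$\Theta_{X\otimes Y}=(\Theta_X\otimes\Theta_Y)s_{X,Y}^2 .$$
It is the ratio of the Drinfeld isomorphisms $X\to X^{**}$ for the braiding and for its reverse [EGNO, §8.9]. On $\mathcal M$ it is a single scalar. Therefore
$$s_{X,Z}^2=\Theta_X^{-1}\otimes1\qquad(X\in\mathcal D,\ Z\in\mathcal M).\tag{2}$$

On $X_1\otimes\dots\otimes X_n\otimes Q$ consider the standard pure braids
$$y_j=(c_{j-1}\cdots c_2)\,c_1^2\,(c_{j-1}\cdots c_2)^{-1},\qquad 2\le j\le n+1,$$
and put $x=y_{n+1}$. Let $j<l\le n$. By braids not involving the first strand, $x$, $y_jx$ and $y_jy_lx$ are conjugate to $s_{X_1,Z}\otimes1$, with $Z=Q$, $X_j\otimes Q$ and $X_j\otimes X_l\otimes Q$ respectively. The same applies to $y_lx$.

By (2), all four have the same square. So conjugation by $x$ inverts $y_j$, $y_l$ and $y_jy_l$. It follows that $y_j$ and $y_l$ commute. They also commute on $X_1\otimes\dots\otimes X_n$, since $-\otimes Q$ is faithful.

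By Artin's relations, conjugation by a pure braid sends $y_j$ to a conjugate of $y_j$ within the group $\langle y_2,\dots,y_n\rangle$. So $y_j$ acts centrally. Every standard generator of the pure braid group is conjugate to $y_2$ in the full braid group, and the objects $X_j$ were arbitrary. Hence all generators act centrally. ∎

**Lemma 3.** *Every composition factor of $P$ lies in $Z_2(\mathcal D)$.*

*Proof.* Let $H_{\rm ad}$ be $H$ with the adjoint action. It is an algebra in $\mathcal D$ acting on every object. Fix a projective generator $Y$ of $\mathcal D$ and put $E=Y^*\otimes Y$. The maps
$$\alpha_X=(\mathrm{ev}\otimes1)(1\otimes s_{Y,X}):E\otimes X\to X$$
are natural in $X$. They are therefore given by a morphism $\phi:E\to H_{\rm ad}$ followed by the action. Let $J$ be the image of $\phi$.

Take $Z\in\mathcal D$. On $Z\otimes E\otimes X$, the braids $s_{Z,E}$ and $s_{Y,X}$ commute by Lemma 2. Also $(1\otimes\mathrm{ev})s_{Z,E}=1\otimes\mathrm{ev}$. Taking for $X$ the regular module gives $(1\otimes\phi)s_{Z,E}=1\otimes\phi$. So $J\in Z_2(\mathcal D)$.

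On the five strands of $E\otimes E\otimes X$, naturality gives
$$\alpha_X(1\otimes\alpha_X)=(\mathrm{ev}\otimes\mathrm{ev}\otimes1)\,a_{25}a_{45},$$
where $a_{jl}$ are the standard pure braid generators. Conjugation by $c_{E,E}$ preserves the linking numbers of $a_{25}a_{45}$, and $(\mathrm{ev}\otimes\mathrm{ev})c_{E,E}=\mathrm{ev}\otimes\mathrm{ev}$. By Lemma 2, the multiplication $J\otimes J\to H_{\rm ad}$ is invariant under $c_{J,J}$.

Hence the subalgebra $B$ generated by $J$ is a commutative algebra in $Z_2(\mathcal D)$. By (F3) we may view it as a finite-dimensional supercommutative algebra with a supergroup action. Put $B^+=B\cap\ker\varepsilon$. For large $N$, the subobject $(B^+)^N$ equals $bB$ for a unique idempotent $b$.

This idempotent is fixed by the group and killed by all derivations. So it is invariant, that is, central in $H$. Since $\varepsilon(b)=0$ and $P$ is indecomposable, $bP=0$.

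Let $X$ be a composition factor of $P$. Then $B^+X$ is a subobject of $X$ and $(B^+)^NX=0$, so $B^+X=0$. Thus $\alpha_X=\mathrm{ev}\otimes1$, which means $s_{Y,X}=1$. ∎

Let $\mathcal S=\operatorname{Rep}(G,u)$ be the category of semisimple objects of $Z_2(\mathcal D)$. Let $\mathcal P\subset\mathcal D$ be the tensor subcategory of objects whose composition factors all lie in $\mathcal S$. It contains $Z_2(\mathcal D)$, and by Lemma 3 it contains $P$.

**Lemma 4.** *The category $\mathcal P$ is equivalent to $\operatorname{Rep}(G\ltimes V,u)$ with braiding $\tau\exp(t)$. Here $V\ne0$, and $t\in V\otimes V$ is an invariant antisymmetric tensor, possibly degenerate. Moreover*
$$Z_2(\mathcal P)=\operatorname{Rep}(G\ltimes W,u),$$
*where $W$ is the quotient of $V$ by the image of $t:V^*\to V$.*

*Proof.* We use Drinfeld's device of dividing the braiding by a square root of the monodromy. On $\mathcal P$ the operators $s_{X,Y}$ are unipotent. Put $t=\frac12\log s$ and $\tau=c\exp(-t)$. Then $\tau_{Y,X}\tau_{X,Y}=1$.

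We have $s_{X,Y\otimes Z}=y_2y_3$, and the two factors commute by Lemma 2. So
$$t_{X,Y\otimes Z}=t_{12}+t_{13},\qquad t_{12}=\tfrac12\log y_2,\quad t_{13}=\tfrac12\log y_3=c_1^{-1}(1\otimes t_{X,Z})c_1,$$
with commuting summands. This gives the hexagon axiom for $\tau$. It also shows that $c_1$ may be replaced by $\tau_1$ in the formula for $t_{13}$.

By (F3), $(\mathcal P,\tau)\simeq\operatorname{Rep}(G\ltimes V,u)$. Here $V\neq0$ because $P$ is not semisimple. The natural transformation $t$ is a supersymmetric invariant element of $(\mathbb CG\ltimes\wedge V)^{\otimes2}$, and it is primitive in each factor. Hence it lies in $V\otimes V$. As $V$ is odd, it is antisymmetric in the ordinary sense.

Since $s=\exp(2t)$, a module lies in $Z_2(\mathcal P)$ exactly when the image of $t$ annihilates it. ∎

## 5. The tensor $t$ is non-degenerate

**Lemma 5.** *Let $L$ be a purely odd object of a symmetric fusion subcategory of a braided tensor category. Let $d_M:M\to L\otimes M$ be natural in $M$, with $d_L=0$ and*
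$$d_{M\otimes N}=d_M\otimes1+(c_{L,M}^{-1}\otimes1)(1\otimes d_N).\tag{3}$$
*Then $d_M=0$ for every simple $M$.*

*Proof.* Naturality with respect to $d_M$ gives
$$(1\otimes d_M)d_M=d_{L\otimes M}d_M=(c_{L,L}^{-1}\otimes1)(1\otimes d_M)d_M .$$
So the $n$-th iterate $M\to L^{\otimes n}\otimes M$ lands in $\operatorname{Sym}^n(L)\otimes M$, which is zero for large $n$. If $M$ is simple and $d_M\ne0$, all iterates are injective. This is a contradiction. ∎

**Proposition 6.** *In Lemma 4, $W=0$.*

*Proof.* Suppose that $W\ne0$ and put $\mathcal R=Z_2(\mathcal P)$. This category is generated by $\mathcal S$ and the non-split extension
$$0\to W\to X\to\mathbf 1\to0,\qquad X=\wedge W/\wedge^{\ge2}W.$$

We first note that $Z_2(\mathcal C)\subset\mathcal R$. Indeed, if $Q\in Z_2(\mathcal C)$, then $\mathcal C$ is symmetric. By (F3) the object $Q\otimes Q$ is then semisimple, and so is its quotient $P$, which is false. Hence $Z_2(\mathcal C)\subset Z_2(\mathcal D)\subset\mathcal R$.

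We work in the Drinfeld center of $\mathcal C$. For $M\in\mathcal C$ put $M_+=(M,c_{M,-})$ and $M_-=(M,c_{-,M}^{-1})$. An object $(M,\gamma)$ centralizes $Y_-$ exactly when $\gamma_Y=c_{M,Y}$. In particular $(\mathcal C_-)'=\mathcal C_+$. Define
$$\widetilde{\mathcal S}=\mathcal S_+\vee\mathcal S_-,\qquad\mathcal Z=\widetilde{\mathcal S}',\qquad\mathcal Y=\mathcal Z\cap(\mathcal R_+)'.$$
The category $\widetilde{\mathcal S}$ is symmetric, and it is fusion by (F2). We will prove that $\mathcal Y=\mathcal Z$. By (F1) this gives $\mathcal R_+\subset\mathcal Z'=\widetilde{\mathcal S}$, which is impossible because $X$ is not semisimple.

For $M\in\mathcal Z$, the operator $s_{X_+,M}-1$ vanishes on $W_+\otimes M$ and has image in $W_+\otimes M$. It is therefore induced by a map
$$\partial_M:M\to W_+\otimes M.$$
(A similar map is used in [GS, §3].) These maps are natural, satisfy (3) by the hexagon axiom, and vanish on $W_+$. We have $M\in\mathcal Y$ if and only if $\partial_M=0$. By Lemma 5, **every simple object of $\mathcal Z$ lies in $\mathcal Y$.**

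Let $\widetilde{\mathcal P}\subset\mathcal Z$ consist of the objects whose composition factors lie in $\widetilde{\mathcal S}$.

*Step 1: every extension $0\to L\to(M,\gamma)\to\mathbf 1\to0$ in $\mathcal Z$, with $L\in\widetilde{\mathcal S}$ simple, lies in $\mathcal Y$.*

The map $\partial_M$ is induced by a morphism $\mathbf 1\to W_+\otimes L$. So we may assume that $L$ is a summand of $W_+^*$. Then $L$ is a purely odd object of $\mathcal S_+$.

The half-braidings $\gamma$ and $c_{M,-}$ agree on $L$ and on $\mathbf 1$. So for $Y\in\mathcal C$, the operator $c_{M,Y}^{-1}\gamma_Y-1$ is induced by a map $d_Y:Y\to L\otimes Y$. These maps are natural and satisfy (3). They vanish on $\mathcal S$, because $(M,\gamma)$ centralizes $\mathcal S_-$.

By Lemma 5, $d_Q=0$. Since $Q$ generates $\mathcal C$, we get $\gamma=c_{M,-}$. Thus $(M,\gamma)\in\mathcal P_+$, and it centralizes $\mathcal R_+$.

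*Step 2: $\widetilde{\mathcal P}\subset\mathcal Y$.*

By Step 1, $\mathcal Y$ contains every extension in $\mathcal Z$ of $\mathbf 1$ by an object of $\widetilde{\mathcal S}$. Indeed, such an extension embeds in a direct sum of extensions of $\mathbf 1$ by simple objects. An extension of $A$ by $B$ is a subquotient of $M\otimes A$, where $M$ is the corresponding extension of $\mathbf 1$ by $B\otimes A^*$. So $\mathcal Y$ contains all extensions in $\mathcal Z$ of two objects of $\widetilde{\mathcal S}$.

De-equivariantize $\widetilde{\mathcal P}$ by the maximal Tannakian subcategory of $\widetilde{\mathcal S}\subset Z_2(\widetilde{\mathcal P})$. The simple objects of the resulting category are those of $\operatorname{sVec}$. By (F5) it is generated by its objects of Loewy length at most $2$. Their underlying objects in $\widetilde{\mathcal P}$ are extensions of two objects of $\widetilde{\mathcal S}$, so they lie in $\mathcal Y$.

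Therefore $\widetilde{\mathcal P}\cap\mathcal Y$ and $\widetilde{\mathcal P}$ have the same de-equivariantization, and so they are equal.

*Step 3: $P_0=P_+\otimes P_-$ is projective in $\mathcal Z$.*

By Lemma 3, $P_0\in\widetilde{\mathcal P}$. Let $\mathcal A$ be the centralizer of $\mathcal R$ in $\mathcal C$; it contains $P$. By (F1),
$$(\mathcal A_+\vee\mathcal C_-)'=(\mathcal R\vee Z_2(\mathcal C))_+=\mathcal R_+ .$$
So $(\mathcal R_+)'=\mathcal A_+\vee\mathcal C_-$. By (F2), $P_0$ is projective in this category, and hence in $\mathcal Y$.

Let $0\to L\to M\to P_0\to0$ be an extension in $\mathcal Z$ with $L$ simple. Since $\partial_L=0$ and $\partial_{P_0}=0$, the map $\partial_M$ is induced by a morphism $P_0\to W_+\otimes L$. If this morphism were non-zero, $L$ would be a quotient of $W_+^*\otimes P_0$. Then $M\in\widetilde{\mathcal P}$, and Step 2 would give $\partial_M=0$. So $M\in\mathcal Y$ in any case, and the extension splits. This proves Step 3.

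Every indecomposable projective of $\mathcal Z$ is now a summand of $P_0\otimes L$ for some simple $L$. Both factors lie in $\mathcal Y$. Hence $\mathcal Y=\mathcal Z$. ∎

## 6. Proof of Theorem A

By Lemma 4 and Proposition 6, $\mathcal P\simeq\mathcal D(G,u,V)$ with $V\neq0$ symplectic, and $Z_2(\mathcal P)=Z_2(\mathcal D)=\mathcal S$. The socle of $P=\wedge V$ is $\det V=\mathbf 1$. So $\mathcal C$ and $\mathcal D$ are unimodular, and Lemma 1 applies.

It gives $s_{V,Q}=-1$, and hence $s_{V,Q\otimes Q}=1$. So $Q$ is not a summand of $Q\otimes Q$, which means $r=0$. We saw in §5 that $Z_2(\mathcal C)\subset Z_2(\mathcal D)$. By Lemma 1, $Z_2(\mathcal C)$ is then the even part $\operatorname{Rep}(G/\langle u\rangle)$ of $\mathcal S$.

The centralizer $\mathcal P'$ in $\mathcal C$ does not contain $Q$, so it lies in $\mathcal D$. The projective cover of $\mathbf 1$ in $\mathcal P'$ is a quotient of $P$. It therefore lies in $\mathcal P\cap\mathcal P'=\mathcal S$, and so equals $\mathbf 1$. Thus $\mathcal P'$ is fusion, and by Lemma 1 it centralizes $\mathcal D$. By (F1),
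$$\mathcal D\subset\mathcal P''=\mathcal P\vee Z_2(\mathcal C)=\mathcal P .$$
So $\mathcal D\simeq\mathcal D(G,u,V)$.

A pivotal structure would give a natural automorphism $\theta$ of the identity with $\theta_{X\otimes Y}=(\theta_X\otimes\theta_Y)s_{X,Y}$. As in (2), this forces $s_{X,Q}=\theta_X^{-1}\otimes1$ for $X\in\mathcal D$. Then $\theta_V=-1$ and $\theta_{\mathbf 1}=1$. But $V$ and $\mathbf 1$ are both subquotients of the indecomposable object $P$, a contradiction. ∎

## 7. Proof of Theorem B

### 7.1. The non-degenerate models

There are sixteen non-degenerate braided fusion categories $\mathcal I=\mathcal I_0\oplus\mathcal I_1$ with Lagrangian subcategory $\mathcal I_0=\operatorname{sVec}$ ([Ki], [DGNO]; see [GS, §4]). Consider the product
$$\mathcal X\odot\mathcal I=\{\text{modules over }O=\mathbf 1\oplus(\Pi\boxtimes\Pi)\text{ in }(\mathcal X_0\boxtimes\mathcal I_0)\oplus(\mathcal X_1\boxtimes\mathcal I_1)\}.$$
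Under it they form a group $\{\mathcal I^\nu\}\cong\mathbb Z/16$. For odd $\nu$, $\mathcal I^\nu$ is an Ising category. For even $\nu$ it is pointed, with group $(\mathbb Z/2)^2$ if $4\mid\nu$ and $\mathbb Z/4$ otherwise.

Let $V\ne0$ be a symplectic vector space and put $\mathcal A(V)=\mathcal D(\langle u\rangle,u,V)$. The symplectic fermion category [DR1], [DR2, §3] is a $\mathbb Z/2$-graded braided tensor category
$$\mathcal{SF}(V)=\mathcal A(V)\oplus\operatorname{sVec}.$$
The product of two objects $A,B$ of degree one is $\wedge V\otimes A\otimes B$. The object $\Pi\in\mathcal A(V)$ has monodromy $-1$ with all objects of degree one. The associator and braiding are built from the Hopf superalgebra $\wedge V$, the tensor $t$, a top form on $V$, and parity operators.

All these ingredients are $\operatorname{Sp}(V)$-invariant. So $\operatorname{Sp}(V)$ acts strictly by braided autoequivalences $g_*$. The functor $g_*$ twists the $\wedge V$-action in degree zero and is the identity in degree one. Its tensor structure on two objects of degree one is induced by the action on $\wedge V$. The parity operators form a monoidal isomorphism $p:g_*\to(-g)_*$ with $p^2=1$.

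Put $\mathcal N^\nu(V)=\mathcal{SF}(V)\odot\mathcal I^\nu$. We use the main theorem of [GS]:

**(F7)** [GS, Theorem 1.1]. The group $\mathbb Z/16$ acts freely and transitively, through $\odot$, on equivalence classes of non-degenerate braided categories containing a given $\operatorname{sRep}(U)$ as a Lagrangian subcategory.

So for $\dim V=2\dim U$ these categories are exactly the sixteen $\mathcal N^\nu(V)$. The choice of Lagrangian subcategory is immaterial. Such subcategories are the $\operatorname{sRep}(V/L)$ with $L\subset V$ Lagrangian, and $\operatorname{Sp}(V)$ permutes them transitively.

### 7.2. Their autoequivalences

Fix $\mathcal I=\mathcal I^\nu$ and $\mathcal N=\mathcal N^\nu(V)$. Let $T$ be the even line in the degree one part of $\mathcal{SF}(V)$. The functors $X\mapsto(X\boxtimes\mathbf 1)\otimes O$ and $Y\mapsto(T\boxtimes Y)\otimes O$ give identifications
$$\mathcal N_0=\mathcal A(V),\qquad\mathcal N_1=\mathcal I_1 .$$
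The second respects the actions of $\operatorname{sVec}$.

**Lemma 7.**

*(a) Every braided autoequivalence of $\mathcal A(V)$ is isomorphic to some $g_*$. The only monoidal isomorphisms $g_*\to h_*$ are the identity, when $h=g$, and $p$, when $h=-g$.*

*In (b) and (c), let $\mathcal X$ be $\mathcal N$ or $\mathcal I$.*

*(b) Every right $\mathcal X_0$-module autoequivalence of $\mathcal X_1$ is isomorphic to $\mathrm{id}$ or to $\Pi\otimes-$. These two are not isomorphic even as $\operatorname{sVec}$-module functors. Every $\operatorname{sVec}$-module automorphism of $\mathrm{id}$ is a scalar.*

*(c) Let $\Phi,\Phi'$ be graded braided autoequivalences of $\mathcal X$, and let $\theta_j:\Phi|_{\mathcal X_j}\to\Phi'|_{\mathcal X_j}$ be natural isomorphisms. Suppose that $\theta_0$ is monoidal, and that $\theta_1$ is compatible with $\theta_0$ for the right action of $\operatorname{sVec}$. Then $(\theta_0,a\theta_1)$ is monoidal for exactly two non-zero scalars $a$, and they differ by a sign.*

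*Proof.* (a) A braided autoequivalence preserves $t=\frac12\log s$, and hence the symmetry $\tau$. By uniqueness of the super fiber functor, it is induced by an automorphism of the supergroup $\langle u\rangle\ltimes V$. This is an element of $\operatorname{GL}(V)$, and it must preserve $t$. A monoidal isomorphism $g_*\to h_*$ gives an automorphism of the super fiber functor, so it is the identity or parity.

(b) The first claim is (F6). The others follow from (F6) for $\mathcal I$, because $\mathcal N_1=\mathcal I_1$.

(c) By transport of structure, assume that $\Phi'$, $\Phi|_{\mathcal X_0}$ and $\theta_0$ are identities. By (b), $\Phi|_{\mathcal X_1}$ is isomorphic to the identity as an $\mathcal X_0$-module functor, and $\theta_1$ is a multiple of such an isomorphism. So $\theta_1$ is right $\mathcal X_0$-linear. It is also left linear, since $\Phi$ is braided.

The failure of $(\theta_0,\theta_1)$ to be monoidal on $\mathcal X_1\times\mathcal X_1$ is now an automorphism of the bimodule equivalence $\mathcal X_1\boxtimes_{\mathcal X_0}\mathcal X_1\to\mathcal X_0$. It is therefore a scalar. Replacing $\theta_1$ by $a\theta_1$ multiplies this scalar by $a^2$. ∎

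For the corresponding lifting problem in the fusion setting, compare [LT].

There is a braided autoequivalence $\varphi_0$ of $\mathcal I$ that is the identity on $\mathcal I_0$ and is a non-trivial module functor on $\mathcal I_1$:

- If $\mathcal I$ is pointed, the two simple objects of $\mathcal I_1$ have the same self-braiding. Let $\varphi_0$ be induced by the isometry exchanging them.
- If $\mathcal I$ is Ising, transport the tensor structure of the identity functor along the natural automorphism that is $-1$ on $\Pi$ and $1$ on the other simple objects. This changes the $\Pi$-module constraint on $\mathcal I_1$ by a sign. In this case $\varphi_0$ is monoidally isomorphic to $\mathrm{id}$.

Define a monoidal groupoid $\mathfrak G$ as follows. Its objects are pairs $(\varphi,g)$, where $g\in\operatorname{Sp}(V)$ and $\varphi$ is a braided autoequivalence of $\mathcal I$ equal to the identity on $\mathcal I_0$. A morphism $(\varphi,g)\to(\varphi',g')$ is a monoidal isomorphism $\eta:\varphi\to\varphi'$ such that $g'=\eta_\Pi\,g$. Here $\eta_\Pi=\pm1$.

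**Proposition 8.** *$\mathfrak G$ is monoidally equivalent to the groupoid of braided autoequivalences of $\mathcal N$.*

*Proof.* The functor $g_*\boxtimes\varphi$ fixes the algebra $O$, so it induces an autoequivalence $\Psi(\varphi,g)$ of $\mathcal N$. For a morphism $\eta$, take $1\boxtimes\eta$ if $\eta_\Pi=1$, and $p\boxtimes\eta$ if $\eta_\Pi=-1$. This is the identity on $O$, so it descends to a monoidal isomorphism $\Psi(\eta)$.

We obtain a monoidal functor $\Psi$. The functor $\Psi(\varphi,g)$ is $g_*$ on $\mathcal N_0$ and $\varphi$ on $\mathcal N_1$. The isomorphism $\Psi(\eta)$ is $1$ or $p$ on $\mathcal N_0$, and $\eta$ on $\mathcal N_1$. In particular $\Psi$ is faithful.

Let $(\theta_0,\theta_1):\Psi(\varphi,g)\to\Psi(\varphi',g')$ be monoidal. By Lemma 7(a), $\theta_0$ is $1$ or $p$, and $g'=\pm g$ accordingly. By Lemma 7(c) for $\mathcal I$, some $\eta=(\theta_0|_{\operatorname{sVec}},a\theta_1)$ is a monoidal isomorphism $\varphi\to\varphi'$. Then $\Psi(\eta)=(\theta_0,a\theta_1)$, so $a=\pm1$ by Lemma 7(c) for $\mathcal N$. We may take $a=1$. Hence $\Psi$ is full.

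Let $\Phi$ be a braided autoequivalence of $\mathcal N$. It preserves the principal block $\mathcal N_0$. By Lemma 7(a), after composing with some $\Psi(\mathrm{id},g)$ we may assume that it is the identity there. By Lemma 7(b) and (c), it is then isomorphic to $\mathrm{id}$ or to $\Psi(\varphi_0,1)$. So $\Psi$ is essentially surjective. ∎

### 7.3. Group actions

Let $\mathcal C$ be as in Theorem A and put $K=G/\langle u\rangle$. Then $\mathcal C_K=\mathcal A(V)\oplus\mathcal M_K$ is $\mathbb Z/2$-graded. The object $\Pi$ has monodromy $-1$ with $\mathcal M_K$, and $Z_2(\mathcal A(V))=\operatorname{sVec}$. So $\mathcal C_K$ is non-degenerate.

Its dimension is $2^{2+\dim V}$. By (F1), the symmetric subcategory $\operatorname{sRep}(V/L)$ is Lagrangian for any Lagrangian subspace $L\subset V$. By (F7), $\mathcal C_K\simeq\mathcal N^\nu(V)$ for a unique $\nu$.

Conversely, every equivariantization $\mathcal N^K$ has Müger center $\operatorname{Rep}K$. By (F4) and Proposition 8, equivalence classes of such equivariantizations correspond to monoidal functors $K\to\mathfrak G$. These are taken up to isomorphism of $K$, monoidal isomorphism, and conjugation in $\mathfrak G$.

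Such a functor consists of an action $(\varphi_k,\eta_{k,l})$ of $K$ on $\mathcal I$, and elements $g_k\in\operatorname{Sp}(V)$ with $g_kg_l=(\eta_{k,l})_\Pi\,g_{kl}$. The signs $(\eta_{k,l})_\Pi$ define a central extension $G$ of $K$ by $\langle u\rangle$. The $g_k$ define a symplectic representation of $G$ with $u=-1$, and
$$\mathcal N^K=\mathcal D(G,u,V)\oplus(\mathcal I_1)^K .$$
This is a simple extension exactly when $(\mathcal I_1)^K$ has one simple object. It remains to list these functors. Let $z$ be the monoidal automorphism of $\mathrm{id}_{\mathcal I}$ equal to $(-1)^j$ on $\mathcal I_j$.

**The case $\nu$ odd.** Every $\varphi$ is isomorphic to the identity, by Lemma 7 and the construction of $\varphi_0$. The monoidal automorphisms of the identity are $1$ and $z$, and $z_\Pi=1$. So $\mathfrak G$ is the product of the discrete group $\operatorname{Sp}(V)$ and the one-object groupoid with automorphism group $\langle z\rangle$.

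A functor $K\to\mathfrak G$ is therefore a homomorphism $K\to\operatorname{Sp}(V)$ together with a central extension $\Gamma$ of $K$ by $\langle z\rangle$. Here $G=K\times\langle u\rangle$, and $(\mathcal I_1)^K$ is the category of representations of $\Gamma$ with $z=-1$. Isomorphic symplectic representations are conjugate under $\operatorname{Sp}(V)$. We obtain exactly the isomorphism classes of data with this $\nu$.

**The case $\nu$ even.** The monoidal automorphisms of $\mathrm{id}_{\mathcal I}$ form the group $Z$ dual to the group of simple objects. It has order $4$. The two elements outside $\langle z\rangle$ are $-1$ on $\Pi$, have square $z^{\nu/2}$, and are exchanged by $\varphi_0$.

We claim that $\varphi_0$ extends to an action of $\mathbb Z/2$ that is trivial on $\mathcal I_0$. Indeed, $\mathcal I=\mathcal I^1\odot\mathcal I^{\nu-1}$ is a de-equivariantization by $\mathbb Z/2$, so it carries a $\mathbb Z/2$-action. The equivariantization has one simple object in degree one, so the action exchanges the simple objects of $\mathcal I_1$. Its degree zero part is $\operatorname{Rep}(\mathbb Z/2)\boxtimes\operatorname{sVec}$, so the action is trivial on $\mathcal I_0$. This proves the claim.

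Consequently $\mathfrak G$ is the monoidal groupoid of the crossed module
$$Z\to\mathbb Z/2\times\operatorname{Sp}(V),\qquad\chi\mapsto(0,\chi_\Pi),$$
where $\mathbb Z/2$ acts on $Z$ by the unique non-trivial automorphism fixing $z$.

By the cocycle description of group extensions, a functor $K\to\mathfrak G$ is an extension $1\to Z\to\Gamma\to K\to1$ in which $z$ is central, together with a homomorphism $\Gamma\to\operatorname{Sp}(V)$ extending $\chi\mapsto\chi_\Pi$. The component $K\to\mathbb Z/2$ is recovered from the conjugation action on $Z$. Here $G=\Gamma/\langle z\rangle$, and $u$ generates $Z/\langle z\rangle$.

Identify $\mathcal I_1$ with the category of $Z$-modules on which $z=-1$. This can be done $\mathbb Z/2$-equivariantly, because on both sides the two simple objects are permuted freely. So $(\mathcal I_1)^K$ is again the category of representations of $\Gamma$ with $z=-1$.

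Finally, given $(\Gamma,z,u)$, there are exactly two identifications of $Z$ with the preimage of $\langle u\rangle$ that fix $z$. Conjugation by $\varphi_0$ exchanges them. So we again obtain exactly the isomorphism classes of data with this $\nu$.

**Dimensions.** Let $\chi$ be the irreducible character of $\Gamma$ with $z=-1$. Inducing the sign character of $\langle z\rangle$ gives $\chi(1)\chi$. So $\chi$ vanishes outside $\langle z\rangle$, and $|\Gamma|=2\chi(1)^2$.

On a Sylow subgroup of odd order, $\chi$ is a multiple of the regular character. The square of the order of that subgroup therefore divides $|\Gamma|$, so the subgroup is trivial. Hence $\Gamma$ and $G$ are $2$-groups. Since $r=0$, we have $\operatorname{FPdim}\mathcal C=2\operatorname{FPdim}\mathcal D=2^{1+\dim V}|G|$. ∎

**Non-pointed examples.** Let $\Gamma=\mathbb Z/2^a\rtimes(\mathbb Z/2^a)^\times$ with $a\ge3$, and let $z=2^{a-1}\in\mathbb Z/2^a$. The units permute the faithful characters of $\mathbb Z/2^a$ simply transitively, so $(\Gamma,z)$ is fully ramified. The group $\Gamma/\langle z\rangle$ is not abelian. So Theorems A and B cover infinitely many categories that are not near-group categories.

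## 8. Near-group categories

*Proof of Corollary C.* The category $\mathcal D(G,u,V)$ is pointed exactly when $E=\Gamma/\langle z\rangle$ is abelian. In that case the commutator is a bicharacter $E\times E\to\{\pm1\}$. The number of irreducible representations with $z=-1$ is the order of its radical. So $(\Gamma,z)$ is fully ramified exactly when this bicharacter is non-degenerate.

This forces $E\cong\mathbb F_2^{2j}$. The group $\Gamma$ is then determined by the non-degenerate quadratic form $q$ defined by $\tilde x^2=z^{q(x)}$, and every such form occurs. Thus $\operatorname{Pic}\mathcal C=\widehat G\cong(\mathbb Z/2)^k$, where $k=2j+1$ for odd $\nu$ and $k=2j$ for even $\nu$.

All characters of $G$ are self-dual. So $V$ is symplectic exactly when every character has even multiplicity. Hence $V$ is given by a multiset of $n=\frac12\dim V$ characters that are $-1$ on $u$, and $\operatorname{FPdim}P=4^n$. Identifying $\widehat E$ with $E$ through the bicharacter gives the stated lists. They are finite and non-empty for all $k,n\ge1$.

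For $n=1$, let $v$ be the single vector and apply Witt's theorem.

- Let $k$ be odd. There are $8$ values of $\nu$. The pair $(q,v)$ is determined by the Arf invariant and by whether $v$ is zero, non-zero singular, or non-singular. This gives $1$ class for $k=1$, $5$ classes for $k=3$, and $6$ classes for $k\ge5$.
- Let $k$ be even. There are $8$ values of $\nu$, which determine $q(u)$, and $2$ values of $q(v)$. The orthogonal complement of the plane $\langle u,v\rangle$ has one isometry type if $k=2$, and two if $k\ge4$.

Multiplying gives the stated numbers. ∎

*Proof of Proposition D.* Let $B$ be the algebra generated by a central element $g$ with $g^3=1$ and by $x_0,x_1,x_2$, with anticommutators
$$(x_jx_l+x_lx_j)_{j,l}=\begin{pmatrix}0&1-g&-\mathrm i(1-g^2)\\1-g&1-g^2&0\\-\mathrm i(1-g^2)&0&1-g\end{pmatrix},\qquad \mathrm i=\sqrt{-1}.$$
These relations are preserved by the automorphism $h$ of order $4$ given by
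$$g\mapsto g^{-1},\qquad x_0\mapsto\mathrm ix_0,\qquad x_1\mapsto x_2,\qquad x_2\mapsto-x_1.$$
Put $H=B\rtimes\langle h\rangle$. Let $g$ and $h$ be grouplike, and set $\Delta x_j=x_j\otimes1+h^2g^j\otimes x_j$.

Since $h^2$ anticommutes with each $x_j$, the element $y=x_jx_l+x_lx_j$ satisfies $\Delta y=y\otimes1+g^{j+l}\otimes y$. So does the $(j,l)$ entry of the matrix, which is a multiple of $1-g^{j+l}$. Hence $H$ is a Hopf algebra.

At $g=1$ the matrix vanishes. At a primitive cube root of unity $g=\zeta$, its determinant is
$$(1-\zeta^2)^3-(1-\zeta)^3=-2(1-\zeta)^3\ne0.$$
So $B\cong\wedge\mathbb C^3\times\mathrm{Cl}_3\times\mathrm{Cl}_3$. The element $h$ exchanges the two Clifford algebras, and $h^2$ acts on each by parity. Since $\mathrm{Cl}_3\rtimes\langle h^2\rangle\cong\mathrm{Cl}_4\cong M_4(\mathbb C)$, we get
$$H\cong(\wedge\mathbb C^3\rtimes\mathbb Z/4)\times M_8(\mathbb C).$$

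The first factor is the Hopf quotient $H/(g-1)$. Its modules form a pointed non-semisimple category $\mathcal D$ of dimension $32$, with Picard group $\mathbb Z/4$ and $\dim P=8$. The second factor gives a simple projective object $Q$ of dimension $8$. Each of the four indecomposable projectives of $\mathcal D$ occurs once in $Q\otimes Q$. Thus $64=32+8r$, and $r=4$. ∎

## References

- [De] P. Deligne, *Catégories tensorielles*, Mosc. Math. J. 2 (2002), 227–248.
- [DGNO] V. Drinfeld, S. Gelaki, D. Nikshych, V. Ostrik, *On braided fusion categories I*, Selecta Math. 16 (2010), 1–119.
- [DN] A. Davydov, D. Nikshych, *Braided Picard groups and graded extensions of braided tensor categories*, Selecta Math. 27 (2021); arXiv:2006.08022.
- [DR1] A. Davydov, I. Runkel, *$\mathbb Z/2\mathbb Z$-extensions of Hopf algebra module categories by their base categories*, Adv. Math. 247 (2013); arXiv:1207.3611.
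- [DR2] A. Davydov, I. Runkel, *A braided monoidal category for symplectic fermions*, arXiv:1301.1996.
- [DS] J. Dong, A. Schopieray, *Near-integral fusion*, arXiv:2407.15955.
- [EG] P. Etingof, S. Gelaki, *Finite dimensional quasi-Hopf algebras with radical of codimension 2*, Math. Res. Lett. 11 (2004), 685–696.
- [EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor categories*, AMS, 2015.
- [ENO] P. Etingof, D. Nikshych, V. Ostrik, *Fusion categories and homotopy theory*, Quantum Topol. 1 (2010), 209–273.
- [EO] P. Etingof, V. Ostrik, *Finite tensor categories*, Mosc. Math. J. 4 (2004), 627–654.
- [ES] I. Entova-Aizenbud, D. Sebbag, *Generalized near-group tensor categories*, arXiv:2611.10384.
- [GS] S. Gelaki, D. Sebbag, *On finite non-degenerate braided tensor categories with a Lagrangian subcategory*, Trans. Amer. Math. Soc. Ser. B 9 (2022), 450–469.
- [Ki] A. Kitaev, *Anyons in an exactly solved model and beyond*, Ann. Physics 321 (2006), 2–111.
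- [LT] R. Luo, J. Tian, *Lifts of symmetries to minimal nondegenerate extensions are unique up to fermion attachment*, arXiv:2610.14847.
- [Se] D. Sebbag, *On braided simple extensions and braided non-semisimple near-group categories*, arXiv:2512.12556.
- [Sh] K. Shimizu, *Non-degeneracy conditions for braided finite tensor categories*, Adv. Math. 355 (2019), 106778.
- [Si] J. Siehler, *Braided near-group categories*, arXiv:math/0011037.
- [ST] N. Snyder, P. Tingley, *The half-twist for $U_q(\mathfrak g)$ representations*, Algebra Number Theory 3 (2009).
- [Th] J. Thornton, *On braided near-group categories*, arXiv:1102.4640.
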